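\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{Def}{Definition}
\newcommand{\Z}{\mathcal Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbb I}

\title{\textbf{On the existence and uniqueness of integral priors in Bayesian model selection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integral priors convert improper estimation priors into priors for model selection through a system of integral equations. General guarantees that these equations determine a Bayes factor have required either the recurrence of an associated Markov chain or its modification by artificial compact sets. We remove both requirements for any number of models with monotone likelihood ratio in a common statistic, under a condition on the estimation priors that Jeffreys priors satisfy in the classical exponential families. Integral priors then exist even if the chain is transient, all solutions are combinations of at most two, and exactly one, up to a constant, has no net flux. Its Bayes factors are the limits of those based on constrained imaginary training samples, however the constraints are relaxed. For count data there is no other solution. The results extend to several populations and to nuisance parameters removable by invariance. We also show that there is no general existence theorem, by giving two one-parameter exponential families with Jeffreys priors that have no integral priors.

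\medskip
\noindent\textbf{Keywords}: Integral priors; Objective Bayes factor; Non-nested models; Transient Markov chains; Total positivity.
\end{abstract}

\section{Introduction}

Suppose that models $M_i:\{f_i(x\mid\theta_i),\ \theta_i\in\Theta_i\}$, $i=1,\dots,q$, are to be compared, and that each has a default estimation prior $\pi_i^N$. If these priors are improper, the Bayes factors contain arbitrary constants. When the models share a group structure, the constants can be fixed by predictive matching (Berger et al., 1998). When one model is nested in the others, intrinsic priors (Berger and Pericchi, 1996; Moreno et al., 1998) can be used. Non-nested comparisons are harder, even with a single parameter (Berger and Mortera, 1999). See Bayarri et al.\ (2012) and Consonni et al.\ (2018) for general accounts.

The expected posterior priors of P\'erez and Berger (2002) average the posteriors $\pi_i^N(\theta_i\mid z)$ over an imaginary training sample $z$. They apply to arbitrary models, but someone has to choose the distribution of $z$.

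\subsection{Integral priors}

Cano et al.\ (2008) let each model supply that distribution for the other. For $q=2$, integral priors are nonzero $\sigma$-finite solutions of
\begin{equation}\label{inteq}
\pi_1(\theta_1)=\int\pi_1^N(\theta_1\mid z)\,m_2(z)\,\dd z,\qquad
\pi_2(\theta_2)=\int\pi_2^N(\theta_2\mid z)\,m_1(z)\,\dd z,
\end{equation}
where $m_i(z)=\int f_i(z\mid\theta_i)\pi_i(\dd\theta_i)$. The constants in $\pi_i^N$ have disappeared. Hence the method defines a Bayes factor $B_{ij}(x)=m_i(x)/m_j(x)$ provided that a solution exists and is unique up to a common factor.

The solutions are the invariant measures of the Markov chain that draws a training sample from one model and then a parameter from the posterior of the next. Recurrence of this chain gives existence and uniqueness. It is automatic for finite sample spaces (Salmer\'on et al., 2015), and otherwise has been studied case by case (Cano et al., 2008, 2018). Two modifications enforce it. Cano and Salmer\'on (2013) constrain the training samples to a compact set. Salmer\'on et al.\ (2024), who extend the definition to $q>2$, add a copy of each model with a compact parameter space. Both modifications change the equations, and in both the compact sets are selected from the data.

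Three questions remain. Do the unmodified equations have a solution? If the chain is transient, is there a distinguished one? Does the Bayes factor converge when the constraints are removed? We answer all three affirmatively for models that are ordered by a common statistic, and we describe all the solutions. For general models we answer the first negatively.

The closest probabilistic results are the following. Harris (1957) and Veech (1963) characterized the countable transient chains that have an invariant measure. Yang (1971) gave a one-step sufficient condition on general spaces, which fails for jumps with exponential tails, such as those produced by scale models. Convergence of truncations of monotone chains is known under positive recurrence (Gibson and Seneta, 1987; Infanger et al., 2022). We borrow the construction of invariant measures from normalized Green kernels from Harris (1957) and Hunt (1960). Our uniqueness argument is in the spirit of the inequalities of Ancona (1987); see Gou\"ezel (2015) for random walks with unbounded jumps. Here the required estimates come from total positivity, with no homogeneity, moment or range assumption.

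Section 2 states the main theorem, and Sections 3 and 4 prove it. Section 5 checks its hypotheses for exponential families and shows that transience does occur with Jeffreys priors. Section 6 treats models with several parameters, Section 7 gives the counterexamples to existence, and Section 8 concludes.

\section{The Markov chain of the training samples}

\subsection{Ordered models}

Let $\Z$ be either $\mathbb R$ with Lebesgue measure, or a set of consecutive integers containing $0$ with counting measure. Any open interval reduces to $\mathbb R$ by an increasing change of variable. Intervals are always intersected with $\Z$.

We call the models \emph{ordered} if each $\Theta_i$ is a Borel subset of $\mathbb R$, the densities $f_i(z\mid\theta)$ on $\Z$ are positive and continuous in $z$,
\[
f_i(z'\mid\theta)f_i(z\mid\theta')\le f_i(z\mid\theta)f_i(z'\mid\theta')
\qquad(z\le z',\ \theta\le\theta'),
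\]
and $0<m_i^N(z)=\int f_i(z\mid\theta)\pi_i^N(\dd\theta)<\infty$ for all $z$. A training sample is then a single observation. Define the kernels
\[
F_i(\theta,\dd z)=f_i(z\mid\theta)\,\dd z,\qquad
\Pi_i(z,\dd\theta)=\pi_i^N(\dd\theta\mid z),\qquad R_i=\Pi_iF_i .
\]
The posterior predictive kernel $R_i$ is the one studied by Hobert and Robert (1999) in connection with Eaton (1992). We abbreviate $R(z,(-\infty,t])$ to $R(z,\le t)$, and similarly for other half-lines.

\subsection{Sweeps and solutions}

A \emph{sweep} visits all the models in some order $b=(b_1,\dots,b_q)$ and has kernel $R_b=R_{b_1}\cdots R_{b_q}$. Successive orders form a Markov chain on a set $S$ of permutations, whose transition matrix $W$ is irreducible with positive diagonal. Let $w$ be its smallest positive entry.

Equations \eqref{inteq} correspond to $S=\{(1,2)\}$. For $q\ge3$, Salmer\'on et al.\ (2024) follow an order $a$ by a random permutation $b$ with $b_1\ne a_q$. Their matrix has positive diagonal, and any two orders are connected through a third.

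We include the order in the state, which is thus $\xi=(a,z)\in E=S\times\Z$. The transition kernel is
\[
P\big((a,z),\{b\}\times A\big)=W_{ab}R_b(z,A).
\]
A subset $A$ of $\Z$ is identified with $S\times A$. A \emph{solution} is a nonzero $\sigma$-finite measure $\nu=(\nu_a)_{a\in S}$ with $\nu P=\nu$. Its integral priors are the measures it induces on the parameters during the next sweep,
\begin{equation}\label{priors}
\pi_i=\sum_{a,b}W_{ab}\,\nu_aR_{b_1}\cdots R_{b_{k-1}}\Pi_i,
\qquad\text{where $k$ is defined by } b_k=i .
\end{equation}

It does not matter at which stage of the simulation the chain is observed. Indeed, for Markov kernels $U$ and $V$, the map $\nu\mapsto\nu U$ is a linear bijection between the $\sigma$-finite invariant measures of $UV$ and of $VU$. (If $\mu V$ is $\sigma$-finite, so is $\mu$.) In particular, for $q=2$ formula \eqref{priors} gives exactly the solutions of \eqref{inteq}, with $\nu=m_2$.

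\begin{Def}
For $t\in\Z$ let $j_t(a,z)=P((a,z),>t)-\ind_{\{z>t\}}$. The \emph{flux} of a solution is
\[
J(\nu)=\nu(j_t)=\int_{z\le t}\nu(\dd\xi)P(\xi,>t)-\int_{z>t}\nu(\dd\xi)P(\xi,\le t).
\]
The solution is \emph{balanced} if $J(\nu)=0$.
\end{Def}

We shall see that $J(\nu)$ is finite and does not depend on $t$. Balance means that a sweep carries as much mass upwards across a level as downwards. Proper solutions have this property automatically.

\subsection{The main result}

\begin{Def}
The end $+\infty$ is \emph{closed} if $\lim_{T\to\infty}\sup_zR_i(z,>T)=0$ for at least one $i$. It is \emph{centred} if $\Z$ is unbounded above and, for every $i$,
\begin{equation}\label{centred}
\liminf_{z\to+\infty}\ \min\{R_i(z,\le z),\,R_i(z,\ge z)\}>0 .
\end{equation}
The definitions for $-\infty$ are symmetric.
\end{Def}

An end at which $\Z$ is bounded is closed. Condition \eqref{centred} asks that a future observation retain some chance of falling on either side of the training observation. For a location model with flat prior both probabilities equal $1/2$.

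To describe constrained training samples, take intervals $I_{n,i}$ such that, for each $i$, every compact set lies in $I_{n,i}$ for large $n$. Replace $F_i$ by
\[
F_i^n(\theta,A)=F_i(\theta,A\cap I_{n,i})/F_i(\theta,I_{n,i}),
\]
leave $\Pi_i$ unchanged, and write $R_i^n$, $P_n$ and $j_t^n$ for the resulting objects. If at least one of $I_{n,1},\dots,I_{n,q}$ is compact, $P_n$ has a unique invariant probability (Section 3.1). The analogue of \eqref{priors} then gives proper priors $\pi_i^n$. We denote by $B_{ij}^n(x)$ their Bayes factors, computed with the original likelihoods.

\begin{theorem}\label{main}
Suppose that the models are ordered and that each end is closed or centred.
\begin{enumerate}
\item[(a)] Solutions exist. They are all proportional, unless both ends are centred and the chain is transient. In that case they are the nonzero nonnegative combinations of two non-proportional solutions.
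\item[(b)] Up to a constant factor, exactly one solution is balanced.
\item[(c)] For every solution and every sample $x\in\Z^N$ of independent observations, $0<m_i(x)<\infty$ for all $i$. For any sequence of constraints as above, $B_{ij}^n(x)$ converges to the Bayes factor of the balanced solution.
\end{enumerate}
\end{theorem}

The balanced integral priors thus depend neither on the data nor on any compact set. They also extend predictive matching. Suppose that the $\pi_i^N$ can be scaled so that all the $m_i^N$ equal one function $m$. Each $R_i$ is then reversible for $m$, so the stationary law of $W$ times $m$ is a solution. Its flux over a sweep is a sum of fluxes over single steps, and each of these vanishes. The balanced integral priors are therefore the scaled $\pi_i^N$.

\section{Existence of integral priors}

Throughout Sections 3 and 4 the hypotheses of Theorem \ref{main} are in force. The letters $c$ and $C$ denote positive constants, and statements involving $n$ are meant for large $n$. In Lemmas \ref{basic} and \ref{compact} we allow $I_{n,i}=\Z$ for all $i$, so that they also cover $P_n=P$.

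\subsection{Consequences of the ordering}

A \emph{product} is a finite product $R$ of kernels $R_i$, and $R^n$ is its constrained version. The kernels $F_i$, $F_i^n$ and $\Pi_i$ have densities that are totally positive of order two, and this property is preserved by composition (Karlin, 1968). Hence all these kernels, and all products $R$ and $R^n$, satisfy
\begin{equation}\label{tp}
R(z',A)\,R(z,B)\le R(z,A)\,R(z',B)\qquad(z\le z',\ \sup A\le\inf B).
\end{equation}
It follows that $R(z,\cdot)$, and its conditional law given any interval, are stochastically nondecreasing in $z$. In particular $UV(z,\le z)\ge U(z,\le z)V(z,\le z)$, and likewise for $\ge z$. So \eqref{centred} passes to products.

\begin{lemma}\label{basic}
Let $K$ be a compact interval, $R$ a nonempty product and $t\in\Z$.
\begin{enumerate}
\item[(i)] The laws $R(z,\cdot)$, $z\in K$, dominate a common measure with positive density, and $R^n(z,\cdot)\to R(z,\cdot)$ in total variation uniformly on $K$.
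\item[(ii)] There is a compact $K'$ such that $f_i(y\mid\theta)\le CF_i(\theta,K')$ for all $y\in K$ and all $\theta$.
\item[(iii)] $|j_t^n|\le CP_n(\cdot,[t-1,t+1])$.
\item[(iv)] If $+\infty$ is not closed, then $R(z,\le t)\to0$ as $z\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=[u,v]$ and fix $\theta_0\in\Theta_i$.

(i) For each $\theta$, the ratio $\rho_z(\theta)=f_i(z\mid\theta)/f_i(z\mid\theta_0)$ is monotone in $z$. Thus, for $z\in K$,
\[
\Pi_i(z,\dd\theta)\ge\frac{\min\{\rho_u(\theta),\rho_v(\theta)\}}{\int(\rho_u+\rho_v)\,\dd\pi_i^N}\,\pi_i^N(\dd\theta).
\]
Applying the remaining kernels gives the first claim. Next, $\|R_i^n(z,\cdot)-R_i(z,\cdot)\|\le2R_i(z,I_{n,i}^c)$, and by monotonicity the laws $R(z,\cdot)$, $z\in K$, are tight. The second claim follows by induction on the length of $R$.

(ii) Only $\Z=\mathbb R$ needs proof. For $\theta\ge\theta_0$,
\[
f_i(y\mid\theta)\,F_i(\theta_0,[v,v+1])\le f_i(y\mid\theta_0)\,F_i(\theta,[v,v+1]).
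\]
For $\theta\le\theta_0$ use $[u-1,u]$ instead.

(iii) For $z>t$, \eqref{tp} gives $R_b^n(z,\le t)\le R_b^n(z,[t,t+1])/R_b^n(t,[t,t+1])$. The denominator is bounded below by (i). The case $z\le t$ is similar.

(iv) Suppose that $R_i(z,\le t)$ decreases to $\varepsilon>0$. For $z\ge z_1$ and $T\ge t$, \eqref{tp} gives
\[
R_i(z,\le T)\ge R_i(z_1,\le T)\,\frac{\varepsilon}{R_i(z_1,\le t)} .
\]
The same bound holds for $z<z_1$ by monotonicity. Letting $T\to\infty$ and then $z_1\to\infty$ shows that $+\infty$ is closed. This proves the claim for each $R_i$. For products use $UV(z,\le t)\le U(z,\le T)+V(T,\le t)$.
\end{proof}

By (i), $P$ is irreducible and compact sets are petite, in the terminology of Meyn and Tweedie (2009). A solution $\nu$ is positive on non-null subsets of $\Z$. It is finite on compact sets, because $\nu(A)\ge\nu(K)\inf_KP(\cdot,A)$ and some non-null $A$ has $\nu(A)<\infty$. By (iii) its flux is finite. The flux does not depend on $t$, since $j_t-j_{t'}=P(\cdot,(t,t'])-\ind_{(t,t']}$ for $t<t'$.

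The minorization of $\Pi_i$ shows in the same way that $P_n$ is irreducible with petite compact sets. If some $I_{n,i}$ is compact, the laws $P_n(\xi,\cdot)$, $\xi\in E$, are tight. The whole space is then petite, so $P_n$ has a unique invariant probability.

\subsection{No mass arrives from infinity in one step}

A limit of invariant measures can fail to be invariant, because mass may jump into a compact set from ever further away. The next lemma excludes this. At a centred end, the reason is that a long jump can be split into two jumps in many ways. Put $K_0=[-1,1]$.

\begin{lemma}\label{compact}
Let $\mu_n=\mu_nP_n+\lambda_n$ and $\mu_n(K_0)=1$, where the measures $\lambda_n$ either vanish or have supports tending to a centred end. There are a solution $\nu$ with $\nu(K_0)=1$ and a subsequence along which
\[
\mu_n(\Phi_n)\longrightarrow\nu(\Phi)
\]
whenever $\Phi_n\to\Phi$ uniformly on compact sets and $|\Phi_n|\le CP_n(\cdot,K)$ for some compact $K$. Moreover, every solution is finite on a half-line at each closed end.
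\end{lemma}

\begin{proof}
Since $1\ge\mu_n(K)\inf_KP_n(\cdot,K_0)$, the sequence $\mu_n(K)$ is bounded for each compact $K$. We first prove that
\begin{equation}\label{ui}
\lim_{T\to\infty}\ \limsup_n\int_{|z|>T}\mu_n(\dd\xi)\,P_n(\xi,K)=0 .
\end{equation}
By symmetry it is enough to consider $z>T$, with $\Z$ unbounded above.

\emph{Centred end.} Such an end is not closed. Take $t$ with $K\subset(-\infty,t]$. By \eqref{centred} and Lemma \ref{basic}(iv), there are $\delta>0$ and levels $t=t_0<t_1<\cdots$ such that the intervals $B_k=(t_{k-1},t_k]$ satisfy $R_b(t_k,B_k)>\delta$ for all $b$ and $k$. Fix $m$. For $k\le m$, $z\ge t_m$ and large $n$, \eqref{tp} and monotonicity give
\[
\delta R_b^n(z,\le t)\le R_b^n(z,B_k)\,R_b^n(t_k,\le t)
\le\int_{B_k}R_b^n(z,\dd y)\,R_b^n(y,\le t).
\]
As $W_{bb}\ge w$, we have $wR_b^n(y,\le t)\le|j_t^n(b,y)|$ for $y>t$. Summing over $k$ and averaging over $b$ yields
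\[
m\,\delta w\,P_n(\xi,\le t)\le P_n|j_t^n|(\xi)\qquad(z\ge t_m).
\]
By $\mu_nP_n\le\mu_n$ and Lemma \ref{basic}(iii), the $\mu_n$-integral of the right side is at most $C\mu_n([t-1,t+1])$, with $C$ independent of $m$. Letting $m\to\infty$ proves the claim.

\emph{Closed end.} Let $M_i$ close the end, and fix $\theta_0\in\Theta_i$. For $T\ge0$, the ratio $r_T(\theta)=F_i(\theta,>T)/F_i(\theta,\ge0)$ is nondecreasing in $\theta$. Therefore
\[
F_i^n(\theta,>T)\le r_T(\theta)\le r_T(\theta_0)+\frac{F_i(\theta,>T)}{F_i(\theta_0,\ge0)},
\]
and so $\sup_{n,z}R_i^n(z,>T)\to0$. Every sweep has the form $R_b^n=U^nR_i^nV^n$, whence
\[
R_b^n(z,>T)\le\sup_yR_i^n(y,>T')+V^n(T',>T).
\]
Thus $\varepsilon_n(T)=\sup_{b,z}R_b^n(z,>T)$ satisfies $\lim_T\limsup_n\varepsilon_n(T)=0$.

By this and monotonicity, there is a compact interval $K_1$ with $R_b^n(z,K_1)\ge1/2$ for all $z\ge0$. For $T\ge\max K_1$ the ratio $R_b^n(z,>T)/R_b^n(z,K_1)$ is nondecreasing in $z$, so it is at most $2\varepsilon_n(T)$ everywhere. Since $\lambda_n$ vanishes near this end,
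\[
\mu_n(>T)=\mu_nP_n(>T)\le2\varepsilon_n(T)\,\mu_n(K_1).
\]
This completes the proof of \eqref{ui}. Applied to a solution, with $P_n=P$, it also proves the last assertion of the lemma.

On any compact set we have $\mu_n=\mu_nP_n$ for large $n$. By Lemma \ref{basic}(ii), applied to the last step of the sweep, the density of $\mu_n$ there is bounded by $C\mu_n(K')$. A diagonal argument gives a subsequence whose densities converge weak-$*$ in $L^\infty$ on every compact set. Call the limit measure $\nu$. By \eqref{ui}, $\mu_n(\Phi_n)\to\nu(\Phi)$ for all $\Phi_n$ as in the statement. The choice $\Phi_n=P_n(\cdot,A)$, with $A\subset E$ bounded, gives $\nu P(A)=\nu(A)$.
\end{proof}

\subsection{Removing the constraints}

\begin{proposition}\label{exist}
Every solution has $0<m_i(x)<\infty$. Every sequence of constraints has a subsequence along which all the $B_{ij}^n(x)$ converge to the Bayes factors of a balanced solution. In particular, a balanced solution exists.
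\end{proposition}

\begin{proof}
Let $\mu_n$ be the invariant probability of $P_n$, rescaled so that $\mu_n(K_0)=1$, and let $\nu$ be given by Lemma \ref{compact}. Since $\mu_n$ is finite and invariant, $\mu_n(j_t^n)=0$. By Lemma \ref{basic}(iii) we may pass to the limit, so $\nu$ is balanced.

By Lemma \ref{basic}(ii), the likelihood $\phi(\theta)=\prod_lf_i(x_l\mid\theta)$ is at most $CF_i(\theta,K)$ for some non-null compact $K$. By \eqref{priors}, the marginal likelihood associated with $\mu_n$ is $\mu_n(\Phi_n)$, where
\[
\Phi_n(a,z)=\sum_bW_{ab}\,\big(R_{b_1}^n\cdots R_{b_{k-1}}^n\Pi_i\phi\big)(z).
\]
These functions converge uniformly on compact sets to their unconstrained version $\Phi$. Also $\Pi_i\phi\le CR_i^n(\cdot,K)$, and the rest of the sweep takes $K$ into $K$ with probability bounded below. Hence $\Phi_n\le CP_n(\cdot,K)$, and $\mu_n(\Phi_n)\to\nu(\Phi)=m_i(x)$. The rescaling cancels in the Bayes factors. Finally, $0<\Phi\le CP(\cdot,K)$ gives $0<m_i(x)<\infty$ for any solution.
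\end{proof}

\section{Uniqueness of the balanced solution}

We use two standard facts about irreducible chains (Meyn and Tweedie, 2009, Theorems 8.0.1 and 10.0.1). A recurrent chain has a unique $\sigma$-finite invariant measure up to a factor. Otherwise the chain is transient, and its Green kernel $G=\sum_{k\ge0}P^k$ satisfies $\sup_\xi G(\xi,K)<\infty$ for every petite set $K$.

In the recurrent case Theorem \ref{main} follows at once from Proposition \ref{exist}. For the rest of this section the chain is transient.

\subsection{Crossing a level}

The next lemma says that a descending chain forgets its starting point at every high level, with probability bounded below.

\begin{lemma}\label{cross}
Let $+\infty$ be centred. There are $c>0$ and, for all large $t\in\Z$, finite nonzero measures $\lambda_t$ with supports tending to $+\infty$ such that
\begin{equation}\label{ancona}
G(\xi,\cdot)\ge c\,G(\xi,K_0)\,\kappa_t\quad\text{for all $\xi=(a,z)$ with $z>t$},
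\qquad\text{where }\kappa_t=\frac{\lambda_tG}{\lambda_tG(K_0)} .
\end{equation}
\end{lemma}

\begin{proof}
Choose a cycle $a_0,a_1,\dots,a_\ell=a_0$, $\ell\ge1$, that has positive probability under $W$ and visits all of $S$. Put $L=R_{a_1}\cdots R_{a_\ell}$. Choose $\delta\in(0,1)$ and $z_0>1$ such that every product $U$ of at most $\ell$ sweeps satisfies
\[
U(z,\le z)\ge\delta,\qquad U(z,\ge z)\ge\delta\qquad(z\ge z_0).
\]
Let $s'$ and $s$ be the smallest points at which the distribution function of $L(t,\cdot)$ is at least $\delta^3/4$ and $\delta^3/2$, respectively. For $t\ge z_0$ we have $s'\le s\le t$, and $s'\to\infty$ with $t$ by Lemma \ref{basic}(iv). Take $t$ so large that $s'\ge z_0$. Let $\lambda_t$ be the restriction of $L(t,\cdot)$ to $[s',s]$, placed on $\{a_0\}\times\Z$. Its mass is at least $\delta^3/4$.

Start the chain at $\xi$, and let $p$ be the probability that it ever enters $(-\infty,t]$. Decomposing according to the last position before entrance and the sweep then used, we see that the entrance distribution is a mixture, of total weight $p$, of the laws
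\[
O_{b,y}=R_b(y,\cdot\mid\le t)\ \text{ on }\{b\}\times\Z,\qquad b\in S,\ y>t .
\]
By \eqref{tp}, $O_{b,y}$ is stochastically larger than $O_{b,t}$, and $O_{b,t}\le\delta^{-1}R_b(t,\cdot)$.

\emph{Step 1: a common minorant.} Write $L=UR_bV$, where $U$ and $V$ may be the identity. By monotonicity $O_{b,y}V(\le t)\ge V(t,\le t)\ge\delta$, and
\[
O_{b,y}V(<s)\le\delta^{-1}R_bV(t,<s)\le\delta^{-2}L(t,<s)\le\delta/2 .
\]
Hence $O_{b,y}V([s,t])\ge\delta/2$. For $v\in[s,t]$ and $A\subset(-\infty,s]$, inequality \eqref{tp} with $B=[v,\infty)$ gives
\[
L(v,A)\ge L(v,\ge v)\,L(t,A)\ge\delta L(t,A).
\]
With probability at least $w^{2\ell}$, the orders after $b$ complete the cycle and then run through it once more. So $O_{b,y}P^k\ge\frac12w^{2\ell}\delta^2\lambda_t$ for some $k$. By the strong Markov property,
\begin{equation}\label{lower}
G(\xi,\cdot)\ge c\,p\,\lambda_tG .
\end{equation}

\emph{Step 2: the normalization.} Let $g(b,y)$ be the probability that the chain started at $(b,y)$ is ever in $(-\infty,1]$. Then $Pg\le g$. Also $g(b,\cdot)$ is nonincreasing, because the sweeps are monotone and their orders are chosen independently of the position. The entrance decomposition at level $1$ shows that an entrance from above lands in $K_0$ with conditional probability at least $\min_bR_b(1,K_0)$. Together with the boundedness of $G(\cdot,K_0)$, this gives
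\begin{equation}\label{gG}
c\,g\le G(\cdot,K_0)\le C\,g\qquad\text{on }\{z>1\}.
\end{equation}
Now
\[
O_{b,y}(g)\le O_{b,t}(g)\le\delta^{-1}\int R_b(t,\dd v)\,g(b,v)\le(\delta w)^{-1}g(b,t).
\]
Following the cycle from $a_0$ to $b$ shows that $g(a_0,t)\ge w^\ell\delta\,g(b,t)$. Since $g(\xi)$ is the integral of $g$ against the entrance distribution at level $t$, we obtain $G(\xi,K_0)\le Cp\,g(a_0,t)$. On the other hand, $\lambda_t$ is carried by $\{a_0\}\times(1,t]$, so $\lambda_tG(K_0)\ge c\,g(a_0,t)$. Thus $G(\xi,K_0)\le Cp\,\lambda_tG(K_0)$. No constant depends on $t$ or $\xi$, and \eqref{lower} now gives \eqref{ancona}.
\end{proof}

We have $\kappa_t=\kappa_tP+\lambda_t/\lambda_tG(K_0)$. By Lemma \ref{compact}, along some sequence $t\to\infty$ the measures $\kappa_t$ converge to a solution $\kappa^+$, in particular setwise on bounded sets. If $-\infty$ is centred we obtain a solution $\kappa^-$ in the same way.

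\subsection{Proof of Theorem \ref{main}}

\emph{Every solution dominates a multiple of $\kappa^+$ or of $\kappa^-$.} Let $\nu$ be a solution, $T\ge1$ and $D=[-T,T]$. Writing $\ind_D$ for restriction to $D$, put $\eta^{(k)}=\nu(\ind_{D^c}P)^k\ind_D$. Since $\nu\ind_{D^c}P\le\nu$, these finite measures decrease to a limit $\eta_T$. For $A\subset S\times D$, decomposing at the first visit to $D$ gives
\[
\nu(A)=\nu P^k(A)=\sum_{m=0}^k\eta^{(k-m)}P^m(A).
\]
The terms are bounded by the summable sequence $\nu\ind_DP^m(A)$. Letting $k\to\infty$, we get
\begin{equation}\label{repr}
\nu(A)=\eta_TG(A).
\end{equation}
Furthermore $\eta_T(B)\le\int_{|z|>T}\nu(\dd\xi)P(\xi,B)$, which tends to $0$ as $T\to\infty$ whenever $\nu(B)<\infty$.

Apply \eqref{repr} to $K_0$. Along a sequence $T\to\infty$, one of the two half-lines contributes at least half of the total, say
\[
\int_{z>0}\eta_T(\dd\xi)\,G(\xi,K_0)\ge\nu(K_0)/2 .
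\]
As $G(\cdot,K_0)$ is bounded, $\nu$ must be infinite on this half-line. By Lemma \ref{compact} the end $+\infty$ is not closed, so it is centred. For fixed $t$, the contribution of $0<z\le t$ to the integral tends to zero. Hence \eqref{ancona} and \eqref{repr} give $\nu\ge\frac c2\nu(K_0)\kappa_t$ for all large $t$, and therefore $\nu\ge\frac c2\nu(K_0)\kappa^+$.

\emph{There are no other solutions.} Consider the pairs $\alpha,\beta\ge0$ with $\alpha\kappa^++\beta\kappa^-\le\nu$, omitting the term of a closed end. They form a compact set, so some pair maximizes $\alpha+\beta$. The remainder $\nu-\alpha\kappa^+-\beta\kappa^-$ is invariant. If it were nonzero, it would dominate a positive multiple of $\kappa^+$ or $\kappa^-$, contradicting maximality. Thus $\nu=\alpha\kappa^++\beta\kappa^-$. If only one end is centred, all solutions are proportional, and Proposition \ref{exist} shows that they are balanced.

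\emph{The flux when both ends are centred.} The probability of crossing level $0$ in one step from $\xi$ is $|j_0(\xi)|$. By Lemma \ref{basic}(iii), the expected number of crossings is finite. So is the expected number of visits to each compact set, and therefore the position tends to $+\infty$ or to $-\infty$ almost surely. Let $e^\pm(\xi)$ be the two probabilities. Summing the telescoping series $\sum_k\lambda_tP^k(j_0)$ gives
\[
\kappa_t(j_0)=-\frac{\lambda_t(e^-)}{\lambda_tG(K_0)} .
\]
By Lemma \ref{compact}, $J(\kappa^+)\le0$, and symmetrically $J(\kappa^-)\ge0$.

At least one of $e^\pm$ is not identically zero, say $e^-$. As $e^-=Pe^-$, positivity of the transition densities and irreducibility of $W$ make it positive everywhere. It is nonincreasing in $z$, so $e^-\ge g\min_be^-(b,1)$. By \eqref{gG}, $\kappa_t(j_0)\le-c$, and hence
\[
J(\kappa^+)<0\le J(\kappa^-).
\]
The two solutions are therefore not proportional, and exactly one ray of the cone they generate has zero flux. This proves (a) and (b).

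By (b), all the subsequential limits in Proposition \ref{exist} have the same Bayes factors. This proves (c). \qed

\section{Exponential families}

Location models with positive log-concave densities are ordered, and with flat priors they satisfy \eqref{centred}. This remains true if each model is a location model for its own increasing transformation of $z$. For exponential families, it is enough that the skewness be bounded near the end in question.

\begin{proposition}\label{nef}
Let an ordered model have densities $h(z)\exp\{\theta u(z)-\psi(\theta)\}$, where $u$ is strictly increasing, $\Theta$ is an open interval and $\Z$ is unbounded above. Suppose that $\psi'(\theta)\to\sup u$ as $\theta\uparrow\sup\Theta$. Suppose also that, for $\theta\ge\theta_0$, the skewness $\psi'''/(\psi'')^{3/2}$ is bounded and $\pi^N/\sqrt{\psi''}$ lies between two positive constants. Then the model satisfies \eqref{centred}. The symmetric statement holds at $-\infty$.
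\end{proposition}

\begin{proof}
For large $z$ define $\hat\theta$ by $\psi'(\hat\theta)=u(z)$. Put $\sigma=\sqrt{\psi''}$ and use the coordinate $v=\int_{\hat\theta}^\theta\sigma$. Bounded skewness means that $|\dd\log\sigma/\dd v|\le B$ for $\theta\ge\theta_0$ and some constant $B$.

We have $\int_{\theta_0}^{\sup\Theta}\sigma=\infty$. Otherwise $\sigma$ would be bounded above and away from zero there, so that $\sup\Theta$ and $\sup u$ would be finite. But then $\psi$ would be finite on $[\theta_0,\infty)$, with $\psi'(\sup\Theta)<\sup u$, a contradiction. Hence, for large $z$, the range of $v$ over $\theta\ge\theta_0$ contains $[-1,1]$.

Let $D(v)=\log\{f(z\mid\hat\theta)/f(z\mid\theta)\}\ge0$. Regarding $\sigma$ as a function of $v$, we have $D'(v)=\int_0^v\sigma(v')\,\dd v'/\sigma(v)$. On $\theta\ge\theta_0$ it follows that $|D'|\le e^B$ for $|v|\le1$ and $|D'|\ge e^{-B}$ for $|v|\ge1$. So $\int_{\theta\ge\theta_0}e^{-D}\dd\pi^N\le C$, while each of $-1\le v\le0$ and $0\le v\le1$ contributes at least $c$. For fixed $z_1\le z$, the monotone likelihood ratio gives
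\[
\int_{\theta<\theta_0}e^{-D}\dd\pi^N
\le\int_{\theta<\theta_0}\frac{f(z\mid\theta)}{f(z\mid\theta_0)}\,\pi^N(\dd\theta)
\le\frac{m^N(z_1)}{f(z_1\mid\theta_0)} .
\]
Thus both $\{\theta\le\hat\theta\}$ and $\{\theta\ge\hat\theta\}$ have posterior probability bounded below.

By monotonicity it remains to bound $F(\hat\theta,\le z)$ and $F(\hat\theta,\ge z)$ from below. Let $Y$ be the statistic $u$ standardized under $\hat\theta$. Its cumulant generating function at $r$ is the value of $D$ at $\theta=\hat\theta+r/\sqrt{\psi''(\hat\theta)}$, which is at most $e^B$ for $|r|\le e^{-B}$. Therefore $\mathbb EY^4\le C$. H\"older's inequality gives
\[
\Pr(Y>0)^{1/2}\ge\mathbb EY^+=\tfrac12\,\mathbb E|Y|\ge\tfrac12\,(\mathbb EY^4)^{-1/2},
\]
and the same bound holds for $\Pr(Y<0)$.
\end{proof}

\begin{example}[Poisson and negative binomial]
Salmer\'on et al.\ (2024, Section 6) compare the Poisson model with several negative binomial models, starting from Jeffreys priors. The limiting procedure for intrinsic priors is ambiguous in this problem (Moreno et al., 1998). Here $\Z=\{0,1,\dots\}$, so $-\infty$ is closed. As the mean grows, the skewness tends to $0$ for the Poisson model and to $2/\sqrt r$ for the negative binomial model of size $r$. So $+\infty$ is centred. By Theorem \ref{main}, for any number of these models the unmodified equations have exactly one solution up to a factor.
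\end{example}

\begin{example}[One-sided hypotheses]
For exponential observations, let $M_1$ and $M_2$ state that the mean is below and above one, respectively, and put $z=\log x$. Then $M_1$ closes $+\infty$ and $M_2$ closes $-\infty$. The integral priors are unique, and by Lemma \ref{compact} they are proper.
\end{example}

The next example shows that recurrence can fail under the hypotheses of Theorem \ref{main}, even for exponential families with Jeffreys priors. The mechanism is that of Parrondo's games (Harmer and Abbott, 1999).

\begin{example}[Transience with Jeffreys priors]
Let $(y_k)_{k\in\mathbb Z}$ be integers whose successive gaps repeat the pattern $1,2,4$. The sets $A_1=\{y_{2k}\}$ and $A_2=\{y_{2k+1}\}$ have period $14$. On $\Z=\mathbb Z$, for fixed $\beta\ge1$, consider the exponential families
\[
f_i(z\mid\theta)\propto\exp\{-\beta(z-\theta)^2-10\beta\,\ind_{\{z\notin A_i\}}\},\qquad\theta\in\mathbb R .
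\]
We take the standard deviation of $F_i(\theta,\cdot)$ as the Jeffreys density. The kernels $R_i$ commute with translation by $14$, so both ends are centred.

Every $\theta$ is within distance $3$ of $A_i$, so
\[
f_i(z\mid\theta)\le\exp\{-\beta[(z-\theta)^2-9+10\,\ind_{\{z\notin A_i\}}]\}.
\]
Hence the second moment about $\theta$ is uniformly bounded, and $F_i(\theta,A_i)\to1$ uniformly in $\theta$ as $\beta\to\infty$.

Let $y<y'$ be consecutive points of $A_i$ and put $\theta=(y+y')/2+v/(2\beta)$. For fixed $v$, the law $F_i(\theta,\cdot)$ converges, with its moments, to the law on $\{y,y'\}$ that gives $y'$ probability $p=1/(1+e^{-v(y'-y)})$. Take $y<z<y'$ and $r=(z-y)/(y'-y)$. The likelihood of $z$, divided by its value at $v=0$, is log-concave in $v$ and converges to $2p^r(1-p)^{1-r}$. It is therefore bounded by $Ce^{-c|v|}$ for large $\beta$. By dominated convergence the posterior of $p$ tends to $\mathcal Be(r+\frac12,\frac32-r)$. So $R_i(z,\cdot)$ tends to a law on $\{y,y'\}$ with odds $(1+2r)/(3-2r)$ in favour of $y'$.

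The jumps of $R_i$ have second moments bounded uniformly for large $\beta$. For $z\notin A_i$ this follows from the bound $Ce^{-c|v|}$. For $z\in A_i$ it follows from $m_i^N(z)\ge c/\beta$ and $\int_{|\theta-z|>4}(\theta-z)^2f_i(z\mid\theta)\,\dd\theta=O(e^{-7\beta})$.

Consequently the stationary law of $R_1R_2$ modulo $14$, and its stationary mean displacement, converge to those of two steps of a nearest-neighbour chain on $(y_k)$. The upward odds of that chain cycle through $5/7$, $5/7$ and $13/7$. Their product is $325/343<1$, so its velocity is negative. For large $\beta$, the law of large numbers shows that $R_1R_2$ is transient. By Theorem \ref{main}, equations \eqref{inteq} then have two non-proportional solutions, and the constrained Bayes factors still converge.
\end{example}

\section{Models with several parameters}

\subsection{Several populations}

Suppose that there are several populations and that each model partitions them into blocks. Under $M_i$ each block has its own parameter in the ordered family $f_i$, and the estimation prior is the product of copies of $\pi_i^N$. A training sample consists of one observation from a randomly chosen population in each block. Assume that $M_1$ has a single block, as in a test of homogeneity.

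The training observation for $M_1$ is drawn using one block parameter of the preceding model. That parameter was drawn using one training observation, and so on back to the previous visit to $M_1$. The choices of populations are independent of the simulated values. Hence the chain observed at the visits to $M_1$ is the same as for a single population. By the bijection of Section 2.2, the solutions of the two problems correspond linearly, and parts (a) and (b) of Theorem \ref{main} carry over.

In particular, integral priors exist and are unique for any collection of Poisson and negative binomial partition models that contains a homogeneous model.

\subsection{Invariant nuisance parameters}

Let $H$ be a second countable locally compact group with right Haar measure $\rho$. Suppose that the training sample lies in $H\times\Z$, that the parameter of $M_i$ lies in $H\times\Theta_i$, and that the models are invariant under left multiplication on $H$. Let the estimation priors be $\rho\otimes\pi_i^N$. The laws of the invariant coordinate $z$ form the \emph{reduced models}.

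An equivariant kernel moves $(h,v)$ to $(hh',v')$, where the law of $(h',v')$ depends only on $v$. By right invariance it maps $\rho\otimes\mu$ to $\rho\otimes\mu\bar K$, where $\bar K$ is the kernel from $v$ to $v'$. The substitution $\tilde h=hh'$ in the joint measure of parameter and sample shows that the posterior kernel is also equivariant, with $\bar K=\Pi_i$.

Thus the measures $\rho\otimes\pi_i$ are integral priors if and only if the $\pi_i$ are integral priors for the reduced models. When the latter satisfy the hypotheses of Theorem \ref{main}, there is exactly one balanced system of this right Haar form, up to a factor.

\begin{example}[Gamma, Weibull and lognormal]
Let scale and shape be unknown in all three models. A training sample is a pair $x_{(1)}<x_{(2)}$, the group is the scale group, and we put $d=\log(x_{(2)}/x_{(1)})$ and $z=\log d$.

Under the lognormal and Weibull models, $d$ is a multiple of a half-normal and of a half-logistic variable, respectively. These are log-concave location models for $z$, and the usual reciprocal priors on the shapes become flat.

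Under the gamma model with shape $\alpha$, the density of $d$ is $\cosh(d/2)^{-2\alpha}/B(\alpha,\frac12)$. This is an exponential family with $\theta=-\alpha$, and
\[
\psi^{(k)}(\theta)=\int_0^\infty\frac{t^{k-1}e^{-\alpha t}}{1+e^{-t/2}}\,\dd t\asymp\alpha^{-k},\qquad k=1,2,3 .
\]
The reference prior $\{(\log\Gamma)''(\alpha)-1/\alpha\}^{1/2}$ lies between $1/(\sqrt2\alpha)$ and $1/\alpha$. Its posteriors are proper, and Proposition \ref{nef} applies at both ends. The three families therefore have a unique balanced system of integral priors of right Haar form.
\end{example}

\section{Models without integral priors}

Neither hypothesis of Theorem \ref{main} can simply be dropped.

\begin{theorem}\label{none}
Equations \eqref{inteq} have no nonzero $\sigma$-finite solution in each of the following problems, where $E_1$ and $E_2$ are independent standard exponential variables.
\begin{enumerate}
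\item[(a)] An observation is a pair $(U,V)$, and the models are
\[
M_1:\ U=\theta_1E_1,\ V=U^2E_2,\qquad M_2:\ V=\theta_2E_1,\ U=V^2E_2,
\]
with $\theta_i>0$ and Jeffreys priors $\pi_i^N(\theta_i)=1/\theta_i$.
\item[(b)] The models are $M_1:\ z=\theta_1+\log E_1$ with flat prior, and $M_2:\ z\sim\mathcal N(\theta_2,1)$ with $\pi_2^N(\theta_2)=\exp(\theta_2^2/4)$.
\end{enumerate}
\end{theorem}

In (a) both models are regular one-parameter exponential families with the same support, and one observation is a minimal training sample. However, their sufficient statistics differ. In (b) the models are ordered, but \eqref{centred} fails.

\begin{proof}
In (a) the posteriors are the laws of $U/E$ and $V/E$, with $E$ standard exponential. The transition of $\theta_1$ is therefore
\[
\log\theta_1'=4\log\theta_1+4\log E_1+2\log(E_2E_4/E_3)+\log(E_5/E_6),
\]
with independent standard exponential variables $E_k$. In (b), $R_1$ adds a standard logistic variable and $R_2(z,\cdot)=\mathcal N(2z,3)$. In both cases a solution would give a nonzero $\sigma$-finite invariant measure $\mu$ for a chain
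\[
Y'=AY+\gamma\Lambda+\zeta,\qquad A>1,\ \gamma>0,
\]
where $\Lambda$ is standard logistic and $Y,\Lambda,\zeta$ are independent.

After $k$ steps, the position contains an independent logistic summand of scale $s_k=\gamma A^{k-1}$. So $\mu$ is the convolution of some measure with that logistic density. It therefore has a density $p_k$ satisfying
\[
p_k(y)\le e^{|y-y'|/s_k}\,p_k(y')\qquad\text{for all }y,y' .
\]
Since $\mu$ is $\sigma$-finite, $p_k$ is finite somewhere, and hence finite and continuous everywhere. All the $p_k$ thus coincide, and letting $k\to\infty$ shows that they are constant. But one step of the chain multiplies Lebesgue measure by $1/A\ne1$. Hence $\mu=0$, a contradiction.
\end{proof}

\section{Conclusions and further research}

Theorem \ref{none} shows that the unmodified integral equations cannot be a method for all models, even with Jeffreys priors and minimal training samples. In such problems a compactification creates priors where the equations have none.

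For ordered models whose ends are closed or centred, Theorem \ref{main} gives a complete answer. The equations and the balance condition determine the Bayes factors among any number of models, whether or not the chain is recurrent. These are Bayes factors for priors that do not depend on the data. Constraining the training samples becomes a numerical device, whose effect vanishes as the intervals grow.

Two problems remain open. Our proof gives no rate for this convergence, and a rate would guide the choice of intervals in practice. Also, Section 6 covers only multiparameter problems that reduce to one ordered coordinate. General regression models are not of this kind, and it is not clear what should replace the balance condition for them.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Ancona, A. (1987). Negatively curved manifolds, elliptic operators, and the Martin boundary. \emph{Ann. Math.} 125, 495--536.

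Bayarri, M. J., Berger, J. O., Forte, A. and Garc\'ia-Donato, G. (2012). Criteria for Bayesian model choice with application to variable selection. \emph{Ann. Statist.} 40, 1550--1577.

Berger, J. O. and Mortera, J. (1999). Default Bayes factors for nonnested hypothesis testing. \emph{J. Amer. Statist. Assoc.} 94, 542--554.

Berger, J. O. and Pericchi, L. R. (1996). The intrinsic Bayes factor for model selection and prediction. \emph{J. Amer. Statist. Assoc.} 91, 109--122.

Berger, J. O., Pericchi, L. R. and Varshavsky, J. A. (1998). Bayes factors and marginal distributions in invariant situations. \emph{Sankhy\=a A} 60, 307--321.

Cano, J. A., Iniesta, M. and Salmer\'on, D. (2018). Integral priors for Bayesian model selection: how they operate from simple to complex cases. \emph{TEST} 27, 968--987.

Cano, J. A. and Salmer\'on, D. (2013). Integral priors and constrained imaginary training samples for nested and non-nested Bayesian model comparison. \emph{Bayesian Anal.} 8, 361--380.

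Cano, J. A., Salmer\'on, D. and Robert, C. P. (2008). Integral equation solutions as prior distributions for Bayesian model selection. \emph{TEST} 17, 493--504.

Consonni, G., Fouskakis, D., Liseo, B. and Ntzoufras, I. (2018). Prior distributions for objective Bayesian analysis. \emph{Bayesian Anal.} 13, 627--679.

Eaton, M. L. (1992). A statistical diptych: admissible inferences---recurrence of symmetric Markov chains. \emph{Ann. Statist.} 20, 1147--1179.

Gibson, D. and Seneta, E. (1987). Monotone infinite stochastic matrices and their augmented truncations. \emph{Stochastic Process. Appl.} 24, 287--292.

Gou\"ezel, S. (2015). Martin boundary of random walks with unbounded jumps in hyperbolic groups. \emph{Ann. Probab.} 43, 2374--2404.

Harmer, G. P. and Abbott, D. (1999). Parrondo's paradox. \emph{Statist. Sci.} 14, 206--213.

Harris, T. E. (1957). Transient Markov chains with stationary measures. \emph{Proc. Amer. Math. Soc.} 8, 937--942.

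Hobert, J. P. and Robert, C. P. (1999). Eaton's Markov chain, its conjugate partner and $\mathcal P$-admissibility. \emph{Ann. Statist.} 27, 361--373.

Hunt, G. A. (1960). Markoff chains and Martin boundaries. \emph{Illinois J. Math.} 4, 313--340.

Infanger, A., Glynn, P. W. and Liu, Y. (2022). On convergence of general truncation-augmentation schemes for approximating stationary distributions of Markov chains. arXiv:2203.15167.

Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.

Meyn, S. and Tweedie, R. L. (2009). \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.

Moreno, E., Bertolino, F. and Racugno, W. (1998). An intrinsic limiting procedure for model selection and hypotheses testing. \emph{J. Amer. Statist. Assoc.} 93, 1451--1460.

P\'erez, J. M. and Berger, J. O. (2002). Expected-posterior prior distributions for model selection. \emph{Biometrika} 89, 491--511.

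Salmer\'on, D., Cano, J. A. and Robert, C. P. (2015). Objective Bayesian hypothesis testing in binomial regression models with integral prior distributions. \emph{Statist. Sinica} 25, 1009--1023.

Salmer\'on, D., Cano, J. A. and Robert, C. P. (2024). On integral priors for multiple comparison in Bayesian model selection. arXiv:2406.14184. Published in \emph{Int. Statist. Rev.}, doi:10.1111/insr.70028.

Veech, W. (1963). The necessity of Harris' condition for the existence of a stationary measure. \emph{Proc. Amer. Math. Soc.} 14, 856--860.

Yang, Y. S. (1971). Invariant measures on some Markov processes. \emph{Ann. Math. Statist.} 42, 1686--1696.

\endgroup
\end{document}
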